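\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rd}{\mathrm d}
\newcommand{\rG}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qandq}{\quad\text{and}\quad}
\newcommand{\Gtwo}{\texorpdfstring{$\rG_2$}{G2}}

\title{Gluing \Gtwo--instantons by means of Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

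\begin{document}

\begin{abstract}
We give a short proof of Walpuski's existence theorem for
$\rG_2$--instantons on Joyce's resolutions of $T^7/\Gamma$. The uniform
estimate for the linearised equation is derived from Hardy's inequality in
dimensions four and seven. The proof needs no weighted H\"older spaces, no
Liouville theorem on $\R^3\times\text{ALE}$ and no blow-up analysis, and it
uses only $C^0$ control of the torsion-free $\rG_2$--structure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Donaldson--Thomas~\cite{DT} proposed to study $\rG_2$--manifolds by counting
$\rG_2$--instantons. A basic source of such instantons on compact manifolds is
a gluing theorem of Walpuski~\cite{Wal}. The purpose of this article is to
simplify its proof.

The setting is Joyce's generalised Kummer construction~\cite{JoyI,JoyII}. It
starts from a flat $\rG_2$--orbifold $Y_0=T^7/\Gamma$ which, near each
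component $S_j$ of its singular set, looks like $(T^3\times\CC^2/G_j)/H_j$.
\emph{Resolution data} specify an ALE space $X_j$ to be put in place of
$\CC^2/G_j$. Inserting $X_j$ at a small scale $t\in(0,T)$ leads to a compact
$\rG_2$--manifold $(Y,\phi_t)$. Let $G$ be a compact connected semi-simple Lie
group, with minus the Killing form as the inner product on its Lie algebra
$\frg$. \emph{Gluing data} consist of a flat $G$--connection $\theta$ over
$Y_0$ and of equivariant framed ASD instantons $A_j$ on $G$--bundles
$E_j\to X_j$ which match $\theta$ at infinity. Precise definitions are given in
Sections~\ref{sec:g2}--\ref{sec:approx}.

\begin{theorem}[{Walpuski~\cite[Theorem~1.1]{Wal}}]\label{thm:main}
Fix an admissible flat $\rG_2$--orbifold $Y_0$, resolution data and compatible
gluing data. If $\theta$ is acyclic and every $A_j$ is infinitesimally rigid,
then there exist $T'\in(0,T]$ and a $G$--bundle $E\to Y$ which carries an
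acyclic $\rG_2$--instanton $A_t$ over $(Y,\phi_t)$ for every $t\in(0,T')$. The
characteristic classes of its adjoint bundle obey
\begin{gather}
  p_1(\frg_E)=-\sum_j k_j\,\PD[S_j]\in H^4(Y,\Q),\qquad
  k_j:=\frac1{8\pi^2}\int_{X_j}|F_{A_j}|^2,\label{eq:p1}\\
  \langle w_2(\frg_E),\Sigma\rangle=\langle w_2(\frg_{E_j}),\Sigma\rangle
  \qquad\text{for all }\Sigma\in H_2(X_j)^{H_j}\subset H_2(Y).\label{eq:w2}
\end{gather}
\end{theorem}

\begin{remark}
The proof gives a little more. For small $t$, one may replace $\phi_t$ by any
coclosed $\rG_2$--structure within a fixed $C^0$ distance, independent of $t$,
of Joyce's approximate structure; see Proposition~\ref{prop:exist}.
\end{remark}

It is easy to write down an approximate solution. The difficulty is to invert
the linearised operator $L_t$ uniformly in $t$. In~\cite{Wal} this is done in
weighted H\"older spaces by a blow-up argument with three cases. That argument
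rests on a Liouville theorem on $\R^3\times X_j$ and on decay estimates derived
from a refined Kato inequality. It also requires going back into Joyce's
equation to upgrade his $C^0$ estimate to a H\"older estimate. Weighted
H\"older spaces are likewise the framework of the later extensions by
Platt~\cite{Platt} to non-flat orbifolds, by Gutwein~\cite{Gut} to families and
to singularities of codimension six, and by
Galdeano--Platt--Tanaka--Wang~\cite{GPTW} to $\mathrm{Spin}(7)$--instantons, as
well as of Majewski's theory of Dirac operators on orbifold
resolutions~\cite{Maj}.

We replace all of these ingredients by one $L^2$ estimate. Its weight decays
like $d^{-s}$, where $d$ is the distance to an arbitrary \emph{point}. The error
of the approximate solution is spread along a three-dimensional set, so it is
small in the resulting scale-invariant norm if $s>\frac32$. The weight can be
commuted past the flat Dirac operator if $s<\frac52$, by Hardy's inequality in
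$\R^7$. We therefore take $s=2$. Near the ALE spaces the weight can be made to
vary slowly, and there an unweighted estimate on the four-dimensional fibres is
enough. Apart from Joyce's existence theorem we use only textbook material: the
Weitzenb\"ock formulae, the theorems of Rellich and Sobolev, and basic elliptic
theory.

Several things are borrowed. The approximate solution and its characteristic
classes, the form of the non-linear equation and the splitting of the operator
on $\R^3\times X_j$ are from~\cite{Wal}; we include their proofs. Patching
estimates with a logarithmic cut-off is standard in dimension four; see
Donaldson--Kronheimer~\cite[Section~7.2]{DK}. Combining a global $L^2$ bound
with local $L^p$ bounds follows Joyce~\cite[Chapter~11]{JoyBook}; for related
gluing arguments in gauge theory see Lewis~\cite{Lewis} and Tanaka~\cite{Tan}.
Absorbing the derivative of a weight into a coercive estimate is Agmon's
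method~\cite{Agm}, and our norm is akin to the Morrey norms of
Tao--Tian~\cite{TT}.

Sections~\ref{sec:g2} and~\ref{sec:kummer} fix the setting. In
Section~\ref{sec:ale} we turn rigidity into an inequality, and in
Section~\ref{sec:approx} we build the approximate solution.
Section~\ref{sec:model} contains the estimates on $\R^3\times X_j$ and on $Y_0$.
They are combined in Section~\ref{sec:deform} to prove Theorem~\ref{thm:main}.

\subsubsection*{Conventions}
The symbol $\|\cdot\|$ without a subscript is the $L^2$ norm. The letter $c$
denotes positive constants which depend only on $Y_0$, the resolution data and
the gluing data. We fix a smooth function $\kappa\colon\R\to[0,1]$ equal to $1$
on $(-\infty,1]$ and to $0$ on $[2,\infty)$. \emph{Hardy's inequality} states
that
\begin{equation}\label{eq:hardy}
  \big\|f/|x|\big\|_{L^2(|x|>\rho)}\le\frac2{n-2}\,\|\rd f\|_{L^2(|x|>\rho)}
  \qquad\text{for } f\in W^{1,2}(\R^n),\ n\ge3,\ \rho\ge0.
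\end{equation}
It follows from
$(n-2)\int_\rho^\infty f^2s^{n-3}\rd s\le-2\int_\rho^\infty ff's^{n-2}\rd s$
and the Cauchy--Schwarz inequality. We apply it to sections $u$ of vector
bundles by taking $f=|u|$ and using $|\rd|u||\le|\nabla u|$.

\section{The \Gtwo--instanton equation}\label{sec:g2}

A $\rG_2$--structure $\phi$ on a $7$--manifold or orbifold $Y$ determines a
metric $g_\phi$, an orientation and a $4$--form $\psi=*\phi$, which depend
pointwise and smoothly on $\phi$. It is \emph{coclosed} if $\rd\psi=0$.
Torsion-free $\rG_2$--structures are coclosed.

Let $A$ be a connection on a $G$--bundle $E\to Y$. For any metric $g$ on $Y$
and $u=(\xi,a)\in\Omega^0(Y,\frg_E)\oplus\Omega^1(Y,\frg_E)$ set
\[
  L_A^{g,\psi}u:=\big(\rd_A^*a,\ \rd_A\xi+*(\psi\wedge\rd_Aa)\big),
\]
where $*$ and $\rd_A^*$ are those of $g$. If $\rd\psi=0$, this operator is
formally self-adjoint with respect to $g$, by Stokes' theorem. For $g=g_\phi$ we
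denote it by $L_A$. In a local orthonormal frame
\[
  L_A=\sum_i\gamma(e^i)\nabla_{e_i}\quad\text{with}\quad
  \gamma(v)(\xi,a)=\big(-\langle v,a\rangle,\ \xi v+*(\psi\wedge v\wedge a)\big).
\]
The map $\gamma(v)$ is left multiplication by $v$ in the octonions
$\R\oplus\R^7$. It is skew-adjoint with $\gamma(v)^2=-|v|^2$. Hence $L_A$ is
elliptic, and for any function $f$
\begin{equation}\label{eq:leibniz}
  |L_A(fu)-fL_Au|=|\rd f|\,|u|.
\end{equation}

\begin{definition}
Let $Y$ be compact and let $\phi$ be coclosed. We call $A$ a
\emph{$\rG_2$--instanton} if $F_A\wedge\psi=0$ or, equivalently,
$*(F_A\wedge\phi)=-F_A$. It is \emph{acyclic} if, in addition, $L_A$ is
invertible.
\end{definition}

The next observation lets us work with a metric of our choice. It is the reason
why no estimates on derivatives of $\phi_t$ will be needed.

\begin{prop}\label{prop:metric}
Let $Y$ be a compact manifold with a coclosed $\rG_2$--structure $\phi$ and an
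arbitrary metric $g$.
\begin{enumerate}
\item If $*_g(F_A\wedge\psi)+\rd_A\xi=0$ for some $\xi\in\Omega^0(Y,\frg_E)$,
  then $A$ is a $\rG_2$--instanton.
\item If $A$ is a $\rG_2$--instanton and $L_A^{g,\psi}$ is injective, then $A$
  is acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that a $\rd_A$--closed $6$--form $\sigma$ satisfies $*\sigma+\rd_A\xi=0$
for some metric. Then $\rd_A^*\rd_A\xi=0$, so $\rd_A\xi=0$ and $\sigma=0$.
Taking $\sigma=F_A\wedge\psi$ proves (1).

For (2), let $L_A(\xi,a)=0$. Since $F_A\wedge\psi=0$, the form
$\sigma=\psi\wedge\rd_Aa$ is $\rd_A$--closed. Thus $\rd_A\xi=0$ and
$\psi\wedge\rd_Aa=0$. Write $a=b+\rd_A\eta$ with $b$ coclosed with respect to
$A$ and $g$. As $\psi\wedge\rd_A\rd_A\eta=0$, the pair $(\xi,b)$ lies in the
kernel of $L_A^{g,\psi}$, so it vanishes. Now $a=\rd_A\eta$ is also coclosed
with respect to $A$ and $g_\phi$, whence $a=0$. Being elliptic, self-adjoint and
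injective, $L_A$ is invertible.
\end{proof}

\section{Review of the generalised Kummer construction}\label{sec:kummer}

Let $\Gamma$ be a finite group of automorphisms of a flat $\rG_2$--structure
$\phi_0$ on $T^7$. The orbifold $Y_0=T^7/\Gamma$ is \emph{admissible} if, for
some $\zeta>0$, the $\zeta$--neighbourhoods of the components $S_j$ of its
singular set $S$ are disjoint and isometric to
\[
  T_j=(T^3\times B^4_\zeta/G_j)/H_j.
\]
Here $G_j\subset\SU(2)$ is finite and non-trivial, and the finite group $H_j$
acts isometrically on both factors and freely on $T^3$. We write
$T^3/H_j=\R^3/\Lambda_j$, so that $\Lambda_j$ is an extension of $H_j$ by
$\Z^3$.

An \emph{ALE space} asymptotic to $\CC^2/G_j$ is a connected hyperk\"ahler
$4$--manifold $X_j$ with a proper continuous map $\pi_j\colon X_j\to\CC^2/G_j$
which is a diffeomorphism away from $\pi_j^{-1}(0)$. Its metric and its K\"ahler
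forms $\omega_1,\omega_2,\omega_3$ are required to differ from the flat ones by
tensors whose $k$--th derivatives are $O(|\pi_j|^{-4-k})$ for all $k\ge0$.
\emph{Resolution data} consist of such a space for each $j$, with an isometric
action of $H_j$ which corresponds under $\pi_j$ to the action on $\CC^2/G_j$.
The manifold $Z_j:=(\R^3\times X_j)/\Lambda_j$ then carries the torsion-free
$\rG_2$--structures
\[
  \hat\phi_{j,t}=\rd x^{123}
  +t^2(\rd x^1\wedge\omega_1+\rd x^2\wedge\omega_2-\rd x^3\wedge\omega_3),
\]
with metric $g_{\R^3}\oplus t^2g_{X_j}$ and $4$--form
\begin{equation}\label{eq:psi}
  \hat\psi_{j,t}=\tfrac12t^4\omega_1\wedge\omega_1
  +t^2(\rd x^{23}\wedge\omega_1+\rd x^{31}\wedge\omega_2-\rd x^{12}\wedge\omega_3).
\end{equation}

Set $X_{j,t}:=\{t|\pi_j|<\zeta\}\subset X_j$. The compact manifold $Y_t$ is
obtained from $Y_0$ by replacing each $T_j$ with the \emph{tube}
$(T^3\times X_{j,t})/H_j\subset Z_j$, attached by means of $t\pi_j$. Its
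diffeomorphism type $Y$ does not depend on $t$. Let
$\iota_j\colon T^3\times X_{j,t}\to Y_t$ be the projection onto the tube. It
defines the map $H_2(X_j)^{H_j}\to H_2(Y)$ and the class
$[S_j]:=|H_j|^{-1}(\iota_j)_*[T^3\times\{y\}]\in H_3(Y,\Q)$ which appear in
Theorem~\ref{thm:main}.

On $Y_t$ let $r$ be $t|\pi_j|$ in the tubes and $\zeta$ elsewhere. On $Y_0$ let
$r:=\min\{d(\cdot,S),\zeta\}$. We identify the regions $\{r>0\}$ of the two
spaces. By cutting off primitives of the differences between the ALE and the
flat K\"ahler forms, Joyce defines a closed $\rG_2$--structure $\tilde\phi_t$ on
$Y_t$ for small $t$. It equals $\hat\phi_{j,t}$ for $r\le\zeta/4$ and $\phi_0$
for $r\ge\zeta/2$, and it inherits from the ALE decay the bounds
\begin{equation}\label{eq:phidecay}
  |\nabla^k(\tilde\phi_t-\phi_0)|\le c_kt^4r^{-4-k}\qquad\text{on }\{r\ge t\}.
\end{equation}
Denote its metric by $\tilde g_t$ and its $4$--form by $\tilde\psi_t$. All
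norms, balls and Hodge stars on $Y_t$ refer to $\tilde g_t$.

\begin{theorem}[{Joyce~\cite[Theorems~A and~B]{JoyI},
\cite[Theorem~2.2.1]{JoyII}}]\label{thm:joyce}
For some $T>0$ and all $t\in(0,T)$ there is a smooth torsion-free
$\rG_2$--structure $\phi_t$ on $Y_t$ with
$\|\phi_t-\tilde\phi_t\|_{L^\infty}\le ct^{1/2}$.
\end{theorem}

From now on $t<\min\{T,\zeta/4\}$. The local length scale of $Y_t$ is
\[
  w:=\max\{t,r\}.
\]
We also use the map $\varpi\colon Y_t\to Y_0$ which is the identity on
$\{r\ge t\}$ and is given in the tubes by
\[
  \varpi[x,y]:=\big[x,\ t\big(1-\kappa(2|\pi_j(y)|)\big)\pi_j(y)\big].
\]
By scaling, $w$ and $\varpi$ are Lipschitz with constants independent of $t$.

\section{Rigid ASD instantons on ALE spaces}\label{sec:ale}

In this section we drop the index $j$ from $X_j$ and $\pi_j$ and set
$w:=\max\{1,|\pi|\}$. A \emph{framed ASD instanton} is a connection $A$ with
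$F_A^+=0$ on a $G$--bundle $E\to X$, together with an isomorphism $\Phi$,
defined outside a compact set, from a flat bundle $(E_\infty,\theta_\infty)$
over $(\CC^2\setminus\{0\})/G_j$ to $E$ such that
\begin{equation}\label{eq:framed}
  \nabla^k(\Phi^*A-\theta_\infty)=O(w^{-3-k})\qquad\text{for all }k\ge0.
\end{equation}
In particular $|F_A|\le cw^{-4}$. Define
$\delta_A\colon\Omega^1(X,\frg_E)\to\Omega^0(X,\frg_E)\oplus\Omega^+(X,\frg_E)$
by $\delta_Ab:=(\rd_A^*b,\sqrt2\,\rd_A^+b)$. Since $X$ is hyperk\"ahler and $A$
is ASD, the Weitzenb\"ock formulae \cite[Chapter~6]{FU} read
\begin{equation}\label{eq:wb}
  \delta_A\delta_A^*=\nabla^*\nabla\qandq
  \delta_A^*\delta_A=\nabla^*\nabla+\{F_A,\cdot\,\},
\end{equation}
where the braces denote a universal bilinear map.

\begin{definition}
$A$ is \emph{infinitesimally rigid} if $\delta_Ab=0$ has no non-zero solution in
$L^2$.
\end{definition}

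\begin{prop}\label{prop:ale}
If $A$ is infinitesimally rigid, then all compactly supported sections $s$ of
$(\Lambda^0\oplus\Lambda^+)\otimes\frg_E$ and $b$ of $\Lambda^1\otimes\frg_E$
satisfy
\[
  \|\nabla s\|+\|s/w\|\le c\|\delta_A^*s\|\qandq
  \|\nabla b\|+\|b/w\|\le c\|\delta_Ab\|.
\]
\end{prop}

\begin{proof}
Hardy's inequality on $\{|\pi|>1\}$ and the Poincar\'e inequality on
$\{|\pi|\le2\}$ give $\|f/w\|\le c\|\rd f\|$ for compactly supported functions
$f$ on $X$. With \eqref{eq:wb} this proves the estimate for $s$, and it reduces
the estimate for $b$ to $\|\nabla b\|\le c\|\delta_Ab\|$.

If the latter fails, there are compactly supported $b_n$ with
$\|\nabla b_n\|=1$ and $\|\delta_Ab_n\|\to0$. Since $\|b_n/w\|\le c$, by
Rellich's theorem a subsequence converges in $L^2_{\rm loc}$ to some $b$ with
$\delta_Ab=0$ and $\nabla b,\,b/w\in L^2$. By \eqref{eq:wb}, for every
$\rho\ge1$,
\[
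  1\le\|\delta_Ab_n\|^2+c\int_Xw^{-4}|b_n|^2
   \le\|\delta_Ab_n\|^2+c\int_{w\le\rho}|b_n|^2+c\rho^{-2}.
\]
Hence $b\ne0$. This contradicts rigidity once we know that $b\in L^2$.

To see this, multiply $b$ by a cut-off function which is supported in the domain
of the framing and equals $1$ near infinity. Lift the result to $\R^4$, where
the flat bundle becomes trivial, and call it $v$. Let $\delta_0$ be the
Euclidean counterpart of $\delta_A$ and put $f:=\delta_0v$. By the ALE decay and
\eqref{eq:framed},
\[
  |f|\le c\big(w^{-4}|\nabla b|+w^{-3}|b|\big).
\]
So $wf\in L^2$; that is, the Fourier transform $\hat f(k)$ lies in
$W^{1,2}(\R^4)$. By Hardy's inequality $\hat f/|k|\in L^2$. The symbol of
$\delta_0$ is $|k|$ times an isometric isomorphism, so there is a $v'\in L^2$
with $\delta_0v'=f$. The Fourier transform of $v-v'$ is supported at the origin,
so $v-v'$ is a polynomial. It vanishes because $(v-v')/w\in L^2$. Therefore $v$,
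and hence $b$, lies in $L^2$.
\end{proof}

\section{Approximate solutions}\label{sec:approx}

Let $(E_0,\theta)$ be a flat $G$--bundle over $Y_0$, that is, a
$\Gamma$--equivariant flat bundle over $T^7$. By parallel transport, its lift
from $T_j\setminus S_j$ to $\R^3\times(B^4_\zeta\setminus\{0\})/G_j$ is the
pullback of a flat bundle over $S^3/G_j$ on which $\Lambda_j$ acts. We regard
the latter as a dilation-invariant flat bundle $(E_{\infty,j},\theta_j)$ over
$(\CC^2\setminus\{0\})/G_j$.

\begin{definition}
\emph{Compatible gluing data} consist of $(E_0,\theta)$ and, for each $j$,
\begin{itemize}
\item an ASD instanton $A_j$ on a $G$--bundle $E_j\to X_j$ with a framing
  $\Phi_j$ by $(E_{\infty,j},\theta_j)$, and
\item a lift to $E_j$ of the action of $\Lambda_j$ on $X_j$ which preserves
  $A_j$ and is asymptotic, under $\Phi_j$, to the action on $E_{\infty,j}$.
\end{itemize}
\end{definition}

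\begin{remark}
In \cite[Section~6]{Wal} the bundle $E_{\infty,j}$ is described by its monodromy
at a framed base point, and the lift is recorded through its restrictions $m_j$
to $\Z^3$ and $\tilde\rho_j$ to $H_j$. The compatibility conditions listed there
say that these form a lift as above.
\end{remark}

\begin{prop}\label{prop:approx}
Compatible gluing data give rise to a $G$--bundle $E_t\to Y_t$ satisfying
\eqref{eq:p1} and \eqref{eq:w2}, and to a connection $\tilde A_t$ on $E_t$ which
equals $A_j$ for $r\le\zeta/4$ and $\theta$ for $r\ge\zeta/2$. Moreover,
\begin{gather}
  |\nabla^k(\tilde A_t-\theta)|\le c_kt^2r^{-3-k}\qquad\text{on }\{r\ge t\},
  \label{eq:Adecay}\\
  |F_{\tilde A_t}|\le ct^2w^{-4}\qandq
  |F_{\tilde A_t}\wedge\tilde\psi_t|\le ct^2\qquad\text{on }Y_t.\label{eq:F}
\end{gather}
\end{prop}

\begin{proof}
We first make the framing equivariant. Set $\alpha_j:=\Phi_j^*A_j-\theta_j$ and
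change $\Phi_j$ by the gauge transformation $h$ which solves
$\partial_\rho h=-\alpha_j(\partial_\rho)h$ along rays, where $\rho=|\pi_j|$, and
tends to $1$ at infinity. Since $\nabla^k(h-1)=O(\rho^{-2-k})$, this preserves
\eqref{eq:framed}. The new framing commutes with parallel transport along rays,
and it extends by this rule to $\{\rho>0\}$. For $\lambda\in\Lambda_j$, the
gauge transformation $\lambda^{-1}\Phi_j^{-1}\lambda\Phi_j$ is parallel along
rays and tends to $1$, so it equals $1$.

The pullback of $(E_j,A_j)$ to $\R^3\times X_j$ descends to $Z_j$, and $\Phi_j$
now identifies this bundle with $E_0$ over $0<r<\zeta$. This defines $E_t$. On
the overlap put
\[
  \tilde A_t:=\theta+\kappa(4r/\zeta)\,\alpha_j.
\]
Rescaling \eqref{eq:framed} gives \eqref{eq:Adecay} and the first half of
\eqref{eq:F}. Since $F_{A_j}\wedge\omega_i=0$, formula \eqref{eq:psi} shows that
$F_{\tilde A_t}\wedge\tilde\psi_t$ vanishes for $r\le\zeta/4$. The second half
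follows.

The restriction of $\iota_j^*E_t$ to $\{x\}\times X_{j,t}$ is $E_j$, which gives
\eqref{eq:w2}. The class $p_1(\frg_{E_t})$ is represented by $P(\tilde A_t)$,
where $P(A):=-\frac1{8\pi^2}\tr_{\frg}(F_A\wedge F_A)$. This form is supported
in the tubes, and $\iota_j^*P(\tilde A_t)$ is the pullback of $P(A_j')$, where
$A_j'$ is the cut-off connection on $X_j$. By \eqref{eq:framed},
$P(A_j')-P(A_j)$ is the differential of a Chern--Simons form of size
$O(\rho^{-7})$. Hence $\int_{X_j}P(A_j')=\int_{X_j}P(A_j)$, and this equals
$-k_j$ because $A_j$ is ASD. For every closed $3$--form $\tau$ on $Y_t$,
Fubini's theorem now gives
\[
  \int_{Y_t}P(\tilde A_t)\wedge\tau
  =\sum_j\frac1{|H_j|}\int_{T^3\times X_{j,t}}P(A_j')\wedge\iota_j^*\tau
  =-\sum_jk_j\langle[\tau],[S_j]\rangle.
\]
This is \eqref{eq:p1}.
\end{proof}

The pairs $(Y_t,E_t)$ form a smooth family over an interval, so all of them can
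be identified with a single pair $(Y,E)$.

\section{Two model estimates}\label{sec:model}

From now on $\theta$ is acyclic and each $A_j$ is infinitesimally rigid. We
extend the notation $w$ by setting $w:=t\max\{1,|\pi_j|\}$ on
$(Z_j,\hat\phi_{j,t})$ and $w:=r$ on $Y_0$. On each of $Y_t$, $Z_j$ and $Y_0$ we
abbreviate
\[
  |u|_1:=|\nabla u|+|u|/w.
\]

\begin{prop}\label{prop:inner}
Every compactly supported $u\in W^{1,2}$ on $(Z_j,\hat\phi_{j,t})$ satisfies
\[
  \big\||u|_1\big\|\le c\|L_{A_j}u\|.
\]
\end{prop}

\begin{proof}
We may assume that $u$ is smooth. Write $L_{A_j}=D'+D$, where
$D'=\sum_{i=1}^3\gamma(\rd x^i)\partial_i$ and $D$ contains the derivatives
along $X_j$. Both operators descend to $Z_j$ and are formally self-adjoint. They
anticommute, because $\gamma$ is parallel and $A_j$ is pulled back from $X_j$.
As $(D')^2=-\sum_i\partial_i^2$, we get
\[
  \|L_{A_j}u\|^2=\|\nabla^{\R^3}u\|^2+\|Du\|^2.
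\]
Let $b$ be the $T^*X_j$--component of $u$ and let $s$ be the rest. For $t=1$,
identify $(\rd x^1,\rd x^2,\rd x^3)$ with the orthonormal frame
$(\omega_1,\omega_2,-\omega_3)/\sqrt2$ of $\Lambda^+$. Then \eqref{eq:psi} gives
$D(s,b)=(\delta_{A_j}b,\delta_{A_j}^*s)$. By Proposition~\ref{prop:ale}, on each
fibre $\{x\}\times X_j$ we have
\[
  \int|\nabla^{X_j}u|^2+|u|^2/w^2\le c\int|Du|^2.
\]
Both sides scale in the same way, so this holds for all $t$ with the same
constant. Now integrate over $\R^3/\Lambda_j$.
\end{proof}

\begin{prop}\label{prop:outer}
For $q\in Y_0$ and $R>0$ set $\chi:=(R+d(q,\cdot))^{-2}$. Then every smooth $u$
on $Y_0$ satisfies
\[
  \big\|\chi|u|_1\big\|\le c\|\chi L_\theta u\|,
\]
with $c$ independent of $q$ and $R$.
\end{prop}

\begin{proof}
Lift $u$ to $T^7$. The lift of $\chi$ is the maximum of the analogous weights
centred at the preimages of $q$. So it suffices to prove the estimate on $T^7$
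with $\chi=(R+\rho)^{-2}$, where $\rho$ is the distance to a single point.

Put $v:=\chi u$. By flatness $L_\theta^2=\nabla^*\nabla$. Since
$|\rd\chi|\le2\chi/\rho$, it follows from \eqref{eq:leibniz} that
\[
  \|\nabla v\|=\|L_\theta v\|\le\|\chi L_\theta u\|+2\|v/\rho\|.
\]
Fix $\rho_0>0$ less than half the injectivity radius of $T^7$. Hardy's
inequality in dimension seven, applied to $\kappa(\rho/\rho_0)v$, gives
\[
  \|v/\rho\|\le\tfrac25\|\nabla v\|+c\|v\|_{L^2(\rho\ge\rho_0)}.
\]
On $\{\rho\ge\rho_0\}$ we have $\chi\le c\min\chi$. As $u$ is
$\Gamma$--invariant and $\theta$ is acyclic, $\|u\|\le c\|L_\theta u\|$. Thus
\[
  \|v\|_{L^2(\rho\ge\rho_0)}\le c(\min\chi)\|L_\theta u\|\le c\|\chi L_\theta u\|.
\]
Because $2\cdot\frac25<1$, these three inequalities yield
$\|\nabla v\|+\|v/\rho\|\le c\|\chi L_\theta u\|$. To finish, note that
$\chi|\nabla u|\le|\nabla v|+2|v|/\rho$ and that
\[
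  \|v/r\|\le c(\|\nabla v\|+\|v\|)\le c(\|\nabla v\|+\|v/\rho\|).
\]
Here we applied Hardy's inequality to $\kappa(4r/\zeta)v$ on the
four-dimensional discs normal to the preimage of $S$.
\end{proof}

\section{Perturbing to \Gtwo--instantons}\label{sec:deform}

By Theorem~\ref{thm:joyce}, the $4$--form of $\phi_t$ is closed and differs from
$\tilde\psi_t$ by at most $ct^{1/2}$. In view of Proposition~\ref{prop:approx},
Theorem~\ref{thm:main} is therefore a special case of the next result.

\begin{prop}\label{prop:exist}
There are $T',\epsilon_0>0$ with the following property. Let $t\in(0,T')$ and
let $\phi$ be a smooth coclosed $\rG_2$--structure on $Y_t$ whose $4$--form
$\psi$ satisfies $\epsilon:=\|\psi-\tilde\psi_t\|_{L^\infty}\le\epsilon_0$. Then
$E_t$ carries a smooth acyclic $\rG_2$--instanton $\tilde A_t+a$ over
$(Y_t,\phi)$ with $|a|\le c(\epsilon+t^2)/w$.
\end{prop}

We first introduce the norms. For $p\in Y_t$ let $B_p$ and $2B_p$ be the balls
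about $p$ of radii $\sigma w(p)$ and $2\sigma w(p)$. If the constant $\sigma>0$
is small enough, then the following hold uniformly in $p$ and small $t$.
\begin{itemize}
\item On $2B_p$ we have $\frac12w(p)\le w\le2w(p)$.
\item After lengths are rescaled by $1/w(p)$, there are coordinates and a
  trivialisation over $2B_p$ in which the $\rG_2$--structure $\tilde\phi_t$, its
  metric, the inverse metric and $\tilde A_t$ are bounded in every $C^k$.
\end{itemize}
The first statement holds because $w$ is Lipschitz. The second follows from
\eqref{eq:phidecay} and \eqref{eq:Adecay} when $w(p)/t$ is large. Otherwise the
rescaled ball is a ball in $\R^3\times X_j$ lying over a fixed compact subset of
$X_j$, and the statement is clear. In particular, $2B_p$ is covered by a bounded
number of balls $B_q$ with $q\in2B_p$.

Define $\chi_p:=\big(w(p)+d(\varpi(p),\varpi(\cdot))\big)^{-2}$ and
\[
  \|f\|_{0,t}:=\sup_{p\in Y_t}\Big(w(p)^{1/2}\|\chi_pf\|
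     +w(p)^{9/8}\|f\|_{L^8(B_p)}\Big),\qquad
  \|u\|_{1,t}:=\big\||u|_1\big\|_{0,t}.
\]
The powers of $w(p)$ make both terms scale-invariant when $f$ scales like a
curvature. For fixed $t$ these norms are equivalent to those of $L^8$ and
$W^{1,8}$. The first is monotone in $|f|$, so pointwise inequalities can be
inserted into it. The Sobolev embedding $W^{1,8}\subset C^0$ on the rescaled
balls gives
\begin{equation}\label{eq:sup}
  \|wu\|_{L^\infty}\le c\|u\|_{1,t}.
\end{equation}

Let $L_t:=L_{\tilde A_t}^{\tilde g_t,\tilde\psi_t}$. This operator is built from
the explicit approximate data alone.

\begin{prop}\label{prop:key}
For all sufficiently small $t$ and all $u\in W^{1,8}$ we have
\[
  \|u\|_{1,t}\le c\|L_tu\|_{0,t}.
\]
\end{prop}

We postpone the proof and first deduce the existence result.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Set $L:=L_{\tilde A_t}^{\tilde g_t,\psi}$. We look for a solution $u=(\xi,a)$ of
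\begin{equation}\label{eq:nl}
  Lu+Q(u,u)+e=0,
\end{equation}
where
\[
  e:=\big(0,*(F_{\tilde A_t}\wedge\psi)\big)\qandq
  Q(u,u'):=\big(0,\tfrac12{*}([a\wedge a']\wedge\psi)+[a,\xi']\big).
\]
For $A:=\tilde A_t+a$, the second component of \eqref{eq:nl} reads
$*(F_A\wedge\psi)+\rd_A\xi=0$. We estimate the three terms in turn.

Pointwise $|Lu-L_tu|\le c\epsilon|\nabla u|$. So for small $\epsilon_0$ the
operator $L$ is elliptic, and Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:L}
  \|u\|_{1,t}\le c\|Lu\|_{0,t}.
\end{equation}
Since $\psi$ is closed, $L$ is formally self-adjoint. Hence
$L\colon W^{1,8}\to L^8$ is invertible.

Next, $|Q(u,u')|\le c\,w|u|\cdot|u'|_1$. By \eqref{eq:sup},
\begin{equation}\label{eq:Q}
  \|Q(u,u')\|_{0,t}\le c\|u\|_{1,t}\|u'\|_{1,t}.
\end{equation}

Finally, we claim that
\begin{equation}\label{eq:e}
  \|e\|_{0,t}\le c(\epsilon+t^2).
\end{equation}
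By Proposition~\ref{prop:approx}, $e$ is supported in $\{r\le\zeta/2\}$ and
$|e|\le cm$, where $m:=\epsilon t^2w^{-4}+t^2$. The inequality
$m\le c(\epsilon+t^2)w^{-2}$ takes care of the $L^8$ term. For the $L^2$ term we
integrate over $T^3\times X_{j,t}$, where $\tilde g_t$ is uniformly equivalent
to $g_{\R^3}\oplus t^2g_{X_j}$. Fix $y\in X_{j,t}$ with $r\le\zeta/2$ and choose
$x_0\in T^3$ for which $\varpi[x_0,y]$ is closest to $\varpi(p)$. The projection
$T_j\cap\{r\le\zeta/2\}\to T^3/H_j$ is Lipschitz, so
\[
  d_{T^3/H_j}([x_0],[x])\le c\,d(\varpi[x_0,y],\varpi[x,y])
  \le2c\,d(\varpi(p),\varpi[x,y]).
\]
Consequently
\[
  \int_{T^3\times\{y\}}\chi_p^2\le c\int_{\R^3}\frac{\rd x}{(w(p)+|x|)^4}
  \le\frac c{w(p)}.
\]
The function $m$ depends only on $y$, and its $L^2$ norm over
$(X_{j,t},t^2g_{X_j})$ is at most $c(\epsilon+t^2)$. This proves \eqref{eq:e}.

Let $C$ be a constant which works in both \eqref{eq:L} and \eqref{eq:Q}. If $T'$
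and $\epsilon_0$ are small, then $4C^3\|e\|_{0,t}<1$. In that case
$u\mapsto-L^{-1}(e+Q(u,u))$ is a contraction of the ball
$\|u\|_{1,t}\le2C\|e\|_{0,t}$. Its fixed point solves \eqref{eq:nl}, and
$|a|\le c(\epsilon+t^2)/w$ by \eqref{eq:sup}. It is smooth by elliptic
regularity, since $W^{k,8}$ is an algebra for all $k\ge1$. By
Proposition~\ref{prop:metric}(1), $A$ is a $\rG_2$--instanton.

For every $v$ we have
$|L_A^{\tilde g_t,\psi}v-Lv|\le c|a||v|\le c(\epsilon+t^2)|v|_1$. After
decreasing $T'$ and $\epsilon_0$ once more, \eqref{eq:L} shows that
$L_A^{\tilde g_t,\psi}$ is injective. By Proposition~\ref{prop:metric}(2), $A$
is acyclic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume that $u$ is smooth. Fix $p\in Y_t$. We bound the two terms of the
norm separately.

\begin{step}\label{step:L2}
For small $t$ we have $\big\|\chi_p|u|_1\big\|\le c\|\chi_pL_tu\|$.
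\end{step}

Let $N$ be a large number and suppose that $N^2t<\zeta/4$. Until we fix $N$,
all constants are independent of it. Set
\[
  \chi:=\big(N^3w(p)+d(\varpi(p),\varpi(\cdot))\big)^{-2},\qquad
  \beta:=\kappa\Big(\frac{\log(w/t)}{\log N}\Big),
\]
and split $u$ into $u':=\beta u$ and $u'':=(1-\beta)u$. Since
$w|\rd\beta|\le c/\log N$, we have
\begin{equation}\label{eq:cut}
  |u'|_1+|u''|_1\le c|u|_1\qandq
  |L_tu'|+|L_tu''|\le|L_tu|+\frac c{\log N}|u|_1.
\end{equation}

The section $u'$ is supported in $\{w\le N^2t\}$. There $L_t$ coincides with the
operators $L_{A_j}$ on the manifolds $Z_j$, and
$|\rd\chi|\le c\chi/(N^3t)\le c\chi/(Nw)$. Applying
Proposition~\ref{prop:inner} to $\chi u'$ gives
\[
  \big\|\chi|u'|_1\big\|\le c\|\chi L_tu'\|+cN^{-1}\big\|\chi|u'|_1\big\|.
\]

The section $u''$ is supported in $\{r\ge Nt\}$, so we may view it as a section
over $Y_0$. On this set $w=r$ and $\varpi$ is the identity. By
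\eqref{eq:phidecay} and \eqref{eq:Adecay}, for large $N$ the volume forms and the
quantities $|u''|_1$ of $Y_t$ and of $Y_0$ agree up to a factor of two, and
$|L_tu''-L_\theta u''|\le cN^{-2}|u''|_1$. Applying
Proposition~\ref{prop:outer} with $q=\varpi(p)$ and $R=N^3w(p)$ gives
\[
  \big\|\chi|u''|_1\big\|\le c\|\chi L_tu''\|+cN^{-2}\big\|\chi|u''|_1\big\|.
\]

Adding the two estimates and using \eqref{eq:cut}, we obtain
\[
  \big\|\chi|u|_1\big\|\le c\|\chi L_tu\|+\frac c{\log N}\big\|\chi|u|_1\big\|.
\]
Now fix $N$, independently of $p$ and $t$, so large that the last term can be
absorbed on the left. As $N^{-6}\chi_p\le\chi\le\chi_p$, the assertion follows.

\begin{step}
We have $w(p)^{9/8}\big\||u|_1\big\|_{L^8(B_p)}\le c\|L_tu\|_{0,t}$.
\end{step}

A first order elliptic system $\mathcal D$ with smooth coefficients on a ball
$2B\subset\R^7$ satisfies the interior estimate
\[
  \|u\|_{W^{1,8}(B)}\le K\big(\|\mathcal Du\|_{L^8(2B)}+\|u\|_{L^2(2B)}\big),
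\]
where $K$ depends only on the radius, the ellipticity constant and $C^k$ bounds
for the coefficients; see Morrey~\cite[Chapter~6]{Mor}. This applies uniformly
on the rescaled balls $2B_p$. Scaling back, we find
\[
  w(p)^{9/8}\big\||u|_1\big\|_{L^8(B_p)}
  \le c\,w(p)^{9/8}\|L_tu\|_{L^8(2B_p)}+c\,w(p)^{-5/2}\|u\|_{L^2(2B_p)}.
\]
Covering $2B_p$ by balls $B_q$ bounds the first term on the right by
$c\|L_tu\|_{0,t}$. On $2B_p$ we have $w(p)^{-3}\le c\chi_p/w$. So the second
term is at most $c\,w(p)^{1/2}\|\chi_pu/w\|$, which is bounded by
$c\|L_tu\|_{0,t}$ according to Step~\ref{step:L2}.

Taking the supremum over $p$ in both steps proves the proposition, and with it
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
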